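# The exact adaptive minimax risk of posterior density estimation in approximate Bayesian computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biau, Cérou and Guyader bounded the mean integrated squared error of the nearest-neighbour ABC estimator of a posterior density, and asked how to tune it at the observed summary statistic. Later work found the optimal rate for this loss up to constant factors. We determine the asymptotic minimax risk exactly, in all dimensions and for all orders of Hölder smoothness in the summary and Sobolev smoothness in the parameter. One estimator, using no knowledge of the model, attains it on all these classes. We also prove an oracle inequality with leading constant one at the observed summary. It tunes the original ABC estimator with no asymptotic loss.

## 1. Introduction

### 1.1 The problem and previous results

Approximate Bayesian computation (ABC) simulates i.i.d. pairs $(\Theta_i,S_i)\in\mathbb R^p\times\mathbb R^m$, $i\le N$. Let $\bar f$ be the density of $S$, and $g_s$ the density of $\Theta$ given $S=s$. We put the observed summary at the origin. The target is the posterior density $g_0$, and the risk is $\mathbb E\|\hat g-g_0\|^2$, where $\|\cdot\|$ is the $L^2$ norm.

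Order the sample by increasing $|S_i|$. The standard estimator is
$$\hat g_{k,h}=\frac1k\sum_{j\le k}K_h(\cdot-\Theta_{(j)}),\qquad K_h=h^{-p}K(\cdot/h).\tag{1}$$
Biau, Cérou and Guyader [2, Theorem 4.1 and Corollary 4.1] treat a $C^3$ joint density with compactly supported $\bar f$. They obtain risk bounds of order
$$N^{-\frac4{p+8}}\quad(m\le3),\qquad N^{-\frac4{p+8}}\log N\quad(m=4),\qquad N^{-\frac4{m+p+4}}\quad(m>4).$$
They leave the data-driven choice of $(k,h)$ open. The strongest related results I know are these.

* Bertin, Lacour and Rivoirard [1] study the same risk and attain the minimax **rate** adaptively on anisotropic Hölder balls. With smoothness $\alpha$ in $s$ and $\beta$ in $\theta$, the rate is $(N\bar f(0))^{-2/(2+m/\alpha+p/\beta)}$. Their bounds match only up to constant factors, and their oracle inequalities have leading constants larger than one.
* Efromovich [5] obtains exact constants, in the tradition of Pinsker [12], when the loss is also integrated over $s$. That loss does not control the error at the observed summary.
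* Izbicki, Lee and Pospisil [9] select among ABC estimators by a local surrogate loss. Their guarantee adds to the squared loss a term that depends on a user-chosen tolerance and is at least of order $N^{-1/2}$.

To my knowledge, neither the exact minimax risk at a fixed summary nor the possibility of attaining it adaptively was known.

### 1.2 Results

Our only standing assumption on $\bar f$ is that **the origin is a Lebesgue point of $\bar f$ and $f_0:=\bar f(0)>0$**. The density $\bar f$ is fixed but unknown.

Let $B_r$ be the closed centred ball of radius $r$ in $\mathbb R^m$, and $V_d$ the volume of the unit ball of $\mathbb R^d$. Put
$$\mathcal Fu(\omega)=\int e^{i\omega\cdot\theta}u(\theta)\,d\theta,\qquad [u]_\beta^2=(2\pi)^{-p}\int|\omega|^{2\beta}|\mathcal Fu|^2d\omega .$$

Fix $M,r_0>0$. For $\alpha,L>0$, let $\mathcal H(\alpha,L)$ be the set of conditional densities $(g_s)$ for which there is a polynomial $\Pi(s)=\sum_{|\gamma|<\alpha}s^\gamma G_\gamma$, with $G_\gamma\in L^2(\mathbb R^p)$, such that
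$$\|g_s\|_\infty\le M,\qquad \|g_s-\Pi(s)\|\le L|s|^\alpha\qquad\text{for all }|s|\le r_0 .$$
In particular $\Pi(0)=g_0$. For $\beta,Q>0$ let
$$\mathcal G=\{g\in\mathcal H(\alpha,L):[g_0]_\beta\le Q\}.$$

We next define the constant. Put $b=\beta/p$, and let $\mathcal P$ be the space of real polynomials on $\mathbb R^m$ of degree $<\alpha$. A *feasible pair* is a measurable family $(P_z,v_z)\in\mathcal P\times L^2(\mathbb R^m)$, $z>0$, such that
$$\int_0^\infty z^{2b}P_z(0)^2dz\le1,\qquad \int_0^\infty\big(v_z(t)-P_z(t)\big)^2dz\le|t|^{2\alpha}\quad\text{for all }t\in\mathbb R^m .$$
Set
$$\mathcal B(P,v)=\int_0^\infty\frac{P_z(0)^2}{1+\|v_z\|^2}\,dz,\qquad \mathsf C=\mathsf C(\alpha,b,m)=\sup_{(P,v)\text{ feasible}}\mathcal B(P,v),$$
and
$$\varepsilon_N=\left(\frac{V_p\,L^{m/\alpha}Q^{p/\beta}}{(2\pi)^pf_0N}\right)^{1/(2+m/\alpha+p/\beta)} .$$

**Theorem 1 (exact risk and exact adaptation).** *For all $m,p\ge1$ and $\alpha,\beta,L,Q,M,r_0>0$, we have $0<\mathsf C<\infty$ and*
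$$\inf_{\hat g}\sup_{g\in\mathcal G}\mathbb E\|\hat g-g_0\|^2=(\mathsf C+o(1))\,\varepsilon_N^2 .$$
*The infimum is over all estimators based on the $N$ pairs. The statement remains true if the estimator is told $\bar f$ and the prior.*

*Moreover, there is one estimator $\hat g^*$, depending on the sample alone, such that for all these parameters and every $\bar f$ as above,*
$$\sup_{g\in\mathcal G}\mathbb E\|\hat g^*-g_0\|^2=(\mathsf C+o(1))\,\varepsilon_N^2 .$$

By contrast, adaptive estimation of a scalar regression function at a point costs a logarithmic factor [3, 10]. The next theorem explains the difference: choosing among posterior estimates costs only as much as estimating one scalar.

**Theorem 2 (selection at the observed summary).** *There is a rule, depending on no unknown quantity, with the following property. It reserves $O(N/\log N)$ observations. Given arbitrary estimators $u_1,\dots,u_H\in L^2$ built from the other $N'$ observations, it returns one of them, $\hat u$, scaled down if its norm exceeds $\log N$. If $H\le N^{C_0}$, then for all $g\in\mathcal H(\alpha,L)$ and $N\ge N_0(C_0,\alpha,L,M,r_0,\bar f)$,*
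$$\big(\mathbb E\|\hat u-g_0\|^2\big)^{1/2}\le\Big(\mathbb E\min_{i\le H}\|u_i-g_0\|^2\Big)^{1/2}+N^{-\frac{\alpha}{2\alpha+m}}\log^3N .$$
*The power of $N$ in the remainder cannot be improved.*

To compare with [2], consider the following local version of its assumptions.

**(S)** On $\mathbb R^p\times B_{r_0}$, the joint density $f$ is square integrable and $C^3$, and its third-order partial derivatives are bounded in $L^2(d\theta)$ uniformly in $s$. The marginal $\bar f$ is $C^3$ near $0$. The kernel $K\in L^2$ is a symmetric probability density with finite second moments.

With $\nabla_s^2$ the Laplacian in $s$, put
$$\Psi_1=\frac12\sum_{i,j}\partial_i\partial_jg_0\int\theta_i\theta_jK(\theta)\,d\theta,\qquad \Psi_2=\frac{\nabla_s^2f(\cdot,0)-g_0\nabla_s^2\bar f(0)}{(2m+4)f_0},$$
$$F(x,y)=\Big\|y^2\Psi_1+\Big(\frac{x}{f_0V_m}\Big)^{2/m}\Psi_2\Big\|^2+\frac{\|K\|^2}{xy^p}\qquad(x,y>0).$$

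**Corollary 3.** *Assume (S). In (b) and (c), assume also that $f$ is bounded on $\mathbb R^p\times B_{r_0}$. For every $m\ge1$:*

*(a) If $k\sim xN^{(p+4)/(m+p+4)}$ and $h\sim yN^{-1/(m+p+4)}$, then*
$$N^{4/(m+p+4)}\,\mathbb E\|\hat g_{k,h}-g_0\|^2\to F(x,y).$$

*(b) Apply Theorem 2 to the estimators (1) with $k<N'$ and $h^{-p}\in\{1,\dots,N\}$. Then*
$$\limsup_N N^{4/(m+p+4)}\,\mathbb E\|\hat u-g_0\|^2\le\inf_{x,y>0}F(x,y).$$

*(c) The risk of $\hat g^*$ is $O(N^{-6/(m+p+6)})$.*

Part (a) improves the rates of [2] for $m\le4$, but it is a routine expansion in the style of [11]. The new results are Theorems 1 and 2, and part (b), which answers the tuning question of [2].

The constant $\mathsf C$ is given by a variational formula, not in closed form. The estimator $\hat g^*$ searches up to $N^3$ candidates and is not proposed as a practical algorithm. We use one smoothness exponent for $s$ and one for $\theta$, whereas [1] allows one per coordinate.

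## 2. A dual description of the constant

A *profile* consists of integers $q,U\ge1$ and functions $w_z\in L^2(B_U)$, $z>0$, extended by zero outside $B_U$. We require $w_z=0$ for $z>q$, and $z\mapsto w_z$ to be constant on each cell
$$I_i=\big((i-1)q^{-2},\,iq^{-2}\big],\qquad 1\le i\le q^3 .$$
Write $W_z=\int w_z$ and $\|w\|^2=\int\|w_z\|^2dz$. Let $\mathcal P_0=\{P\in\mathcal P:P(0)=0\}$.

A profile is *admissible* if $w_z\perp\mathcal P_0$ for all $z$ and $W_z=1$ for $z\le1/q$. It is *rational of degree $D$* if each $w_z$ is a polynomial of degree $\le D$ on $B_U$ whose moments of order $\le D$ are rational. Such a polynomial is determined by these moments. So there are countably many rational profiles, with $q,U,D$ counted as part of the profile, and this set does not depend on $\alpha$ or $\beta$.

Define
$$\operatorname{Bias}(w)=\sup_{X,Y}\Big\|\,|1-W_z|X(z)+\int|w_z(t)|Y(z,t)\,dt\,\Big\|_{L^2(dz)},\qquad J(w)=\operatorname{Bias}(w)^2+\|w\|^2 .$$
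The supremum is over measurable $X,Y\ge0$ satisfying
$$\int z^{2b}X(z)^2dz\le1,\qquad\int Y(z,t)^2dz\le|t|^{2\alpha}\quad\text{for all }t.\tag{2}$$
By Minkowski's inequality, $J$ is finite on admissible profiles. For admissible $w,w'$ with the same $q,U$, the same inequality gives
$$|\operatorname{Bias}(w)-\operatorname{Bias}(w')|\le q^b\max_z|W_z-W'_z|+\int\max_z|w_z(t)-w'_z(t)|\,|t|^\alpha dt.\tag{3}$$

A *step pair* is a feasible pair that, for some $q$, is constant on the cells $I_i$, vanishes for $z>q$, and has bounded, compactly supported $v_z$.

**Proposition 4.** *We have $0<\mathsf C<\infty$. The constant $\mathsf C$ is the supremum of $\mathcal B$ over step pairs. It is also the infimum of $J$ over admissible rational profiles of degree $D\ge\alpha$.*

We use the Kneser–Fan theorem [6]. If a real function is convex and lower semicontinuous in a variable ranging over a compact convex set, and concave in a second variable ranging over a convex set, then $\min\sup=\sup\min$. Step 3 below is a version of Donoho's hardest one-dimensional subproblem argument [4].

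**Proof.** *Step 1: weak duality.* Take a feasible pair and an admissible $w$. Put $X=|P_z(0)|$ and $Y=|v_z-P_z|$. Since
$$\langle w_z,v_z\rangle=W_zP_z(0)+\int w_z(v_z-P_z),$$
we have
$$|P_z(0)|\le|1-W_z|X+\int|w_z|Y+\|w_z\|\,\|v_z\| .$$
Apply Cauchy–Schwarz in $\mathbb R^2$, divide by $1+\|v_z\|^2$, and integrate in $z$. This gives $\mathcal B(P,v)\le J(w)$, hence $\mathsf C\le J(w)$.

Since $1\notin\mathcal P_0$, we can fix $w^\circ\in L^2(B_1)$ with $w^\circ\perp\mathcal P_0$ and $\int w^\circ=1$. The profile $w^\circ\mathbf 1_{z\le1}$ is admissible, so $\mathsf C<\infty$. The pair $P_z=\mathbf 1_{z\le1}$, $v_z=\mathbf 1_{z\le1}\mathbf 1_{B_1}$ is feasible, so $\mathsf C\ge1/(1+V_m)$.

*Step 2: a discretised game.* Fix $q$ and put $\delta=q^{-2}$, $z_i=i\delta$ and $A_0=\delta^{-2b}$. The integer $U$ will be chosen in terms of $q$. Let $\mathcal E$ be the orthogonal complement of $\mathcal P_0$ in $L^2(B_U)$. Let $\mathcal Y$ be the convex set of numbers $x_i\ge0$ and measurable functions $y_i\ge0$ on $B_U$, $i\le q^3$, such that
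$$\delta\sum_iz_i^{2b}x_i\le1,\qquad\delta\sum_iy_i(t)\le|t|^{2\alpha}.$$
For $w\in\mathcal E^{q^3}$, viewed as a profile, put
$$\mathcal R(w;x,y)=\delta\sum_i\Big\{\Big(|1-W_i|\sqrt{x_i}+\int|w_i|\sqrt{y_i}\Big)^2+\|w_i\|^2\Big\}.$$
This is convex and continuous in $w$, hence weakly lower semicontinuous. It is concave in $(x,y)$: expand the square and use concavity of the geometric mean.

Since $\mathcal R(0;x,y)=\delta\sum x_i\le A_0$, minimisation may be restricted to the weakly compact ball $\|w\|^2\le A_0$. Therefore
$$\mathcal V:=\min_w\sup_{\mathcal Y}\mathcal R=\sup_{\mathcal Y}\min_w\mathcal R .$$
Let $w^*$ attain the first minimum. Choose $(x,y)\in\mathcal Y$ with $\delta\sum_i\mathcal R_i\ge\mathcal V-1/q$, where $\mathcal R_i$ is the minimum over $w_i\in\mathcal E$ of the $i$-th expression in braces.

*Step 3: a step pair.* Fix $i$. The square root of the $i$-th expression in braces is the maximum of
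$$\tau+\langle w_i,u-\tau-\Delta\rangle$$
over the weakly compact convex set of $(c,\tau,\Delta,u)\in\mathbb R^2\times L^2(B_U)^2$ with
$$c\ge0,\qquad c^2+\|u\|^2\le1,\qquad|\tau|\le c\sqrt{x_i},\qquad|\Delta|\le c\sqrt{y_i}.$$
By the minimax theorem, at some point of this set the infimum over $w_i\in\mathcal E$ equals $\sqrt{\mathcal R_i}$. This forces $u-\tau-\Delta\in\mathcal P_0$ and $\tau=\sqrt{\mathcal R_i}$.

If $\mathcal R_i>0$, then $c>0$, and we set $v_i=u/c$ and $P_i=(u-\Delta)/c\in\mathcal P$. Otherwise set $v_i=P_i=0$. After changing $v_i$ on a null set,
$$P_i(0)^2\le x_i,\qquad(v_i-P_i)^2\le y_i\ \text{ on }B_U,\qquad\frac{P_i(0)^2}{1+\|v_i\|^2}\ge\mathcal R_i .$$

Replace $(P_i,v_i)$ by zero whenever $\|v_i\|^2>qA_0$. This lowers $\delta\sum_iP_i(0)^2/(1+\|v_i\|^2)$ by at most $1/q$. Now
$$\|P_i\|_{L^2(B_1)}\le\sqrt{qA_0}+\sqrt{V_m/\delta}$$
for all $i$, so the coefficients of $P_i$ are bounded independently of $U$. Since $\deg P_i<\alpha$, we may choose $U=U(q)$ in advance so that $\delta\sum_iP_i(t)^2\le|t|^{2\alpha}$ for $|t|>U$. Extending $v_i$ by zero then gives a step pair with
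$$\mathcal V-2/q\le\mathcal B(P,v)\le\mathsf C.\tag{4}$$

*Step 4: a profile.* Concentrating $x$ on one cell shows that $(1-W_i^*)^2\le\mathcal Vz_i^{2b}$. The profile
$$w_z=w_z^*+\mathbf 1_{z\le1/q}(1-W_z^*)\,w^\circ$$
is admissible, and $\|w-w^*\|\le\sqrt{\mathcal V}\,q^{-b}\|w^\circ\|$. For $X,Y$ satisfying (2), the function in the definition of $\operatorname{Bias}(w)$ is at most
$$\Big(\mathbf 1_{1/q<z\le q}|1-W_z^*|X+\int|w^*_z|Y\Big)+\mathbf 1_{z>q}X+\sqrt{\mathcal V}\,q^{-b}\int|w^\circ|Y.\tag{5}$$
The last two terms have norm $O(q^{-b})$, because $\mathcal V\le\mathsf C+2$.

For the first term, let $x_i$ and $y_i(t)$ be the means of $X^2\mathbf 1_{z>1/q}$ and $Y(\cdot,t)^2$ over $I_i$. For $z\in I_i$ with $z>1/q$ we have $z_i\le(1+1/q)z$. Hence $(1+1/q)^{-2b}(x,y)\in\mathcal Y$. By Minkowski's inequality on each cell, the first term of (5) has norm at most $(1+1/q)^b(\mathcal V-\|w^*\|^2)^{1/2}$.

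Thus $J(w)\le\mathcal V+o(1)$ as $q\to\infty$. Together with Step 1 and (4), this shows that both $J(w)$ and $\mathcal B(P,v)$ tend to $\mathsf C$.

Finally, project each $w_z$ in $L^2(B_U)$ onto the polynomials of degree $\le D$, with $D\ge\alpha$ large. This preserves the moments of order $\le D$. Then move the irrational ones among these moments to nearby rationals. The result is admissible and rational, and by (3) the change in $J$ can be made arbitrarily small. ∎

## 3. Nearest neighbours and polynomial weights

In a sample of size $n$, with $k<n$, put $R=|S_{(k+1)}|$ and $x_j=S_{(j)}/R$ for $j\le k$. Let $\nu$ be the uniform probability on $B_1$. Let $\Omega_\eta$ be the event that

1. $|nf_0V_mR^m/k-1|\le\eta$, and
2. the empirical measure of $x_1,\dots,x_k$ is within Wasserstein-1 distance $\eta$ of $\nu$.

On this event, disintegrating an optimal coupling gives functions $\varpi_j\ge0$ on $B_1$ with
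$$\sum_j\varpi_j=1,\qquad\int\varpi_j\,d\nu=\frac1k,\qquad\sum_j\int|x-x_j|\,\varpi_j(x)\,d\nu(x)\le\eta.\tag{6}$$

**Lemma 5.** *For each $\eta\in(0,1)$ there is $c_\eta>0$, depending only on $\eta$ and $\bar f$, such that $\mathbb P(\Omega_\eta^c)\le c_\eta^{-1}e^{-c_\eta k}$ whenever $k\le c_\eta n$.*

**Proof.** Define $r_\pm$ by $nf_0V_mr_\pm^m=(1\pm\eta)k$. The number of sample points in $B_{r_\pm}$ is binomial. By the Lebesgue point assumption, its mean is $(1\pm\eta)k(1+o(1))$ as $k/n\to0$. Chernoff's bound gives the required estimate for condition 1.

Given $R=r$, the unordered $x_j$ are i.i.d. with density proportional to $\bar f(rx)$ on $B_1$ [2, Proposition 2.1]. This law tends to $\nu$ in total variation as $r\to0$. Partition $B_1$ into finitely many sets of diameter at most $\eta/2$. For small $r$, Hoeffding's inequality shows that their empirical frequencies are within total variation distance $\eta/4$ of their $\nu$-masses, except with probability exponentially small in $k$. The Wasserstein distance is then at most $\eta/2+2\cdot\eta/4=\eta$. ∎

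For a degree $D$, put
$$\phi(x)=(x^\gamma)_{|\gamma|\le D},\qquad \Gamma=\int\phi\phi^\top d\nu,\qquad\hat\Gamma=\frac1k\sum_j\phi(x_j)\phi(x_j)^\top.$$
Given a vector $\mathbf a$, define the least squares weights
$$\lambda_j=k^{-1}\mathbf a^\top\hat\Gamma^{-1}\phi(x_j),\tag{7}$$
with $\lambda_j=0$ if $\hat\Gamma$ is singular. The matrix $\Gamma$ is positive definite, and $\hat\Gamma=\Gamma+O(\eta)$ on $\Omega_\eta$. So for $\eta$ small in terms of $D$, on $\Omega_\eta$,
$$\sum_j\lambda_j\phi(x_j)=\mathbf a,\qquad k\lambda_j=\mathbf a^\top\Gamma^{-1}\phi(x_j)+O(\eta|\mathbf a|).\tag{8}$$
Given all the $S_i$, the $\Theta_{(j)}$ are independent with densities $g_{S_{(j)}}$.

## 4. Proof of Theorem 2

Take $N$ large. Reserve $\kappa=2\lceil\log^2N\rceil+1$ disjoint blocks, each of size $n=\lfloor N/\log^3N\rfloor$. Thus $N'=N-\kappa n\sim N$.

### Estimating one linear functional

Fix $e\in L^2$ with $\|e\|=1$. We estimate $\langle g_0,e\rangle$ by combining medians over blocks with Lepski's method [10]. For integers $k\in[\log N,n/2]$ put
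$$\alpha_k=\frac{m\log k}{2\log(n/k)},\qquad\text{so that}\quad(k/n)^{\alpha_k/m}=k^{-1/2}.$$
In each block compute $\sum_{j\le k}\lambda_je(\Theta_{(j)})$, using (7) with degree $\lfloor\alpha_k\rfloor$ and $\mathbf a=\phi(0)$. Let $\mathcal I_k$ be the closed interval of radius $k^{-1/2}\log N$ centred at the median of these $\kappa$ numbers. Let $\hat\mu(e)$ be the midpoint of $\bigcap_{k'\le k}\mathcal I_{k'}$, for the largest $k$ for which this intersection is nonempty.

Put $k_*=\lfloor n^{2\alpha/(2\alpha+m)}\rfloor$ and
$$\delta_N=2k_*^{-1/2}\log N=O\big(N^{-\alpha/(2\alpha+m)}\log^{5/2}N\big).$$
We claim that for large $N$, uniformly in $e$ and in $g\in\mathcal H(\alpha,L)$,
$$\mathbb P\big(|\hat\mu(e)-\langle g_0,e\rangle|>\delta_N\big)\le N\exp(-\kappa/8).\tag{9}$$

Let $k\le k_*$, so that $\alpha_k\le\alpha$. The polynomial $\langle\Pi(s),e\rangle$ is bounded by $\sqrt M+Lr_0^\alpha$ on $B_{r_0}$, so its coefficients are uniformly bounded. Its truncation at degree $\lfloor\alpha_k\rfloor$ therefore approximates $\langle g_s,e\rangle$ within $C|s|^{\alpha_k}$ for $|s|\le r_0\wedge1$.

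Fix $\eta$ so that (8) holds for all degrees $\le\alpha$. On $\Omega_\eta$ we have $|\lambda_j|\le C/k$ and $R\le C(k/n)^{1/m}=o(1)$. On this event, given the $S_i$, the block estimate has bias at most $CR^{\alpha_k}\le C'k^{-1/2}$. Its variance is at most $M\sum\lambda_j^2\le C'/k$.

By Lemma 5 and Chebyshev's inequality, for large $N$ its error exceeds $k^{-1/2}\log N$ with probability at most $1/4$. Hoeffding's inequality then shows that $\mathcal I_k$ misses $\langle g_0,e\rangle$ with probability at most $\exp(-\kappa/8)$. If no $\mathcal I_k$ with $k\le k_*$ misses it, then both $\hat\mu(e)$ and $\langle g_0,e\rangle$ lie in $\mathcal I_{k_*}$. This proves (9).

### Selecting a candidate

Replace each $u_i$ by its projection onto the $L^2$ ball of radius $\log N$. Since $\|g_0\|\le\sqrt M$, this increases no loss when $N$ is large.

We use the comparison rule that Goldenshluger [8, Section 3.4] introduced for Gaussian white noise. For $u_i\ne u_j$, put $e_{ij}=(u_i-u_j)/\|u_i-u_j\|$ and
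$$t_{ij}=\Big\langle\frac{u_i+u_j}2-g_0,\,e_{ij}\Big\rangle=\frac{d_i^2-d_j^2}{2\|u_i-u_j\|},\qquad d_i=\|u_i-g_0\|.$$
Define $\hat t_{ij}$ by replacing $\langle g_0,e_{ij}\rangle$ with $\hat\mu(e_{ij})$. If $u_i=u_j$, set $t_{ij}=\hat t_{ij}=0$. Return $\hat u=u_{\hat\imath}$, where $\hat\imath$ is the first minimiser of $\max_j\hat t_{ij}$.

Condition on the $N'$ training observations and apply (9). Outside an event of probability at most $H^2N\exp(-\kappa/8)$, we have $|\hat t_{ij}-t_{ij}|\le\delta_N$ for all $i,j$. Let $i_*$ minimise $d_i$. Then $t_{i_*j}\le0$ for all $j$, so
$$t_{\hat\imath i_*}\le\max_j\hat t_{\hat\imath j}+\delta_N\le\max_j\hat t_{i_*j}+\delta_N\le2\delta_N .$$
Hence $d_{\hat\imath}^2-d_{i_*}^2\le4\delta_N(d_{\hat\imath}+d_{i_*})$, that is,
$$d_{\hat\imath}\le d_{i_*}+4\delta_N.$$
The exceptional probability decays faster than any power of $N$, and $d_{\hat\imath}\le2\log N$ always. Minkowski's inequality gives the stated bound.

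### Optimality of the power

Let $g^\circ$ be a uniform density on a cube, of height at most $M/2$. Let $\psi$ be bounded and supported in that cube, with $\int\psi=0$ and $\|\psi\|=1$. Put $r=N^{-1/(2\alpha+m)}$. For large $N$, the two models
$$g_s=g^\circ\qquad\text{and}\qquad g_s=g^\circ+Lr^\alpha\mathbf 1_{|s|\le r}\,\psi$$
belong to $\mathcal H(\alpha,L)$. The Kullback–Leibler divergence between their sample laws is $O(Nr^{2\alpha+m})=O(1)$.

Take their two posteriors at $0$ as the candidates. The oracle loss is zero. Under one of the two models, any rule selects the wrong candidate with probability bounded away from zero, and then makes an error of $Lr^\alpha$. ∎

## 5. The adaptive upper bound in Theorem 1

### The estimator

Put $c_p=V_p/(2\pi)^p$ and $\mathsf z(\omega)=c_p|\omega|^p$. The map $\mathsf z$ sends the measure $(2\pi)^{-p}d\omega$ to Lebesgue measure on $(0,\infty)$.

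Take a rational profile $w$ of degree $D$, an integer $k<N'$ and a number $T>0$. On the training sample, let $\lambda_j(z)$ be the weights (7) for
$$\mathbf a(z)=\int w_z(t)\,\phi(t/U)\,dt.$$
Define a real function $\hat g_{w,k,T}\in L^2$ by
$$\mathcal F\hat g_{w,k,T}(\omega)=\sum_{j\le k}\lambda_j\big(\mathsf z(\omega)/T\big)\,e^{i\omega\cdot\Theta_{(j)}}.$$
This is ABC with $k$ accepted simulations, in which the kernel placed at $\Theta_{(j)}$ depends on the position of $S_{(j)}$.

Fix once and for all an enumeration of the rational profiles. **Define $\hat g^*$** by applying Theorem 2 to all $\hat g_{w,k,T}$ with $w$ among the first $N$ profiles, $k<N'$ and $T\in\{1,\dots,N\}$.

### Its risk

Write $\varepsilon=\varepsilon_N$. From now on, let $\rho$ and $T$ be given by the first two identities in
$$L\rho^\alpha=\varepsilon,\qquad T=c_p(Q/\varepsilon)^{1/b},\qquad Nf_0\rho^m\varepsilon^2=T.\tag{10}$$
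The third identity is then the definition of $\varepsilon_N$. Note that $\rho\to0$, $T\to\infty$ and $T=o(N)$.

Fix an admissible rational profile $w$ of degree $D\ge\alpha$. Take
$$T'=\lceil T\rceil,\qquad k=\lceil N'f_0V_m(U\rho)^m\rceil.$$
Then $k=o(N)$, and $k$ grows like a positive power of $N$. For large $N$, $\hat g_{w,k,T'}$ is a candidate.

Fix a small $\eta$, condition on the $S_i$, and work on $\Omega_\eta$. Constants below may depend on $w$, but not on $\eta$, $N$ or $g\in\mathcal G$. We have $R=U\rho(1+O(\eta))$, so $R\le r_0$ for large $N$. Since $x\mapsto w_z(Ux)$ is a polynomial of degree $\le D$ on $B_1$,
$$\mathbf a(z)^\top\Gamma^{-1}\phi(x)=V_mU^mw_z(Ux).$$
Thus (8) gives, uniformly in $z$ and in $x\in B_1$,
$$k\lambda_j(z)=V_mU^mw_z(Ux)+O(\eta+|x-x_j|).\tag{11}$$

*Variance.* The weights vanish for $z>q$. By Plancherel's theorem, (6), (10) and (11), the integrated conditional variance is at most
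$$T'\int_0^q\sum_j\lambda_j(z)^2dz=\frac{T'V_mU^m}{k}\big(\|w\|^2+O(\eta)\big)=\varepsilon^2\big(\|w\|^2+O(\eta)+o(1)\big).\tag{12}$$

*Bias.* Let $\Delta_j=g_{S_{(j)}}-\Pi(S_{(j)})$, so that $\|\Delta_j\|\le\varepsilon|Ux_j|^\alpha(1+O(\eta))$. By (8) and admissibility, $\sum_j\lambda_j(z)\Pi(S_{(j)})=W_zg_0$. Writing $z=\mathsf z(\omega)/T'$, the Fourier transform of the conditional bias is therefore
$$(W_z-1)\mathcal Fg_0+\sum_j\int k\lambda_j(z)\,\mathcal F\Delta_j\;\varpi_j(x)\,d\nu(x).$$

We make two replacements in the integrand. First replace $k\lambda_j(z)$ by $V_mU^mw_z(Ux)$. Then replace $\Delta_j$ by its projection $\Delta_{j,x}$ onto the $L^2$ ball of radius $\varepsilon|Ux|^\alpha$, which satisfies
$$\|\Delta_j-\Delta_{j,x}\|\le C\varepsilon(\eta+|x-x_j|)^{\alpha\wedge1}.$$
By (11), (6) and Jensen's inequality, the total change has norm $O(\varepsilon\eta^{\alpha\wedge1})$. The expression becomes
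$$(W_z-1)\mathcal Fg_0+\int w_z(t)\,\mathcal F\Delta(t)\,dt,\tag{13}$$
where $\Delta(Ux)=\sum_j\varpi_j(x)\Delta_{j,x}$ and $\Delta(t)=0$ outside $B_U$. In particular $\|\Delta(t)\|\le\varepsilon|t|^\alpha$.

Let $X(z)$ and $Y(z,t)$ be $\sqrt{T'}/\varepsilon$ times the root mean squares of $|\mathcal Fg_0|$ and $|\mathcal F\Delta(t)|$ on the sphere $\{\mathsf z(\omega)=T'z\}$. Then
$$\int z^{2b}X^2dz=\varepsilon^{-2}(c_p/T')^{2b}[g_0]_\beta^2\le1,\qquad\int Y(z,t)^2dz=\varepsilon^{-2}\|\Delta(t)\|^2\le|t|^{2\alpha},$$
so (2) holds. By Minkowski's inequality on each sphere, (13) has norm at most $\varepsilon\operatorname{Bias}(w)$ in $L^2((2\pi)^{-p}d\omega)$.

*Conclusion.* With (12), the conditional risk on $\Omega_\eta$ is at most
$$\varepsilon^2\big(J(w)+O(\eta^{\alpha\wedge1})+o(1)\big).$$
Projection onto the ball of radius $\log N$ does not increase it. By Lemma 5, the event $\Omega_\eta^c$ contributes at most $4\log^2N\cdot\mathbb P(\Omega_\eta^c)=o(\varepsilon^2)$ to the risk of the projected candidate.

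Apply Theorem 2 to the projected candidates, for which the rule has the same output. Its remainder $N^{-1/(2+m/\alpha)}\log^3N$ is $o(\varepsilon)$, because $p/\beta>0$. Letting $N\to\infty$ and then $\eta\to0$ gives
$$\limsup_N\varepsilon^{-2}\sup_{\mathcal G}\mathbb E\|\hat g^*-g_0\|^2\le J(w).$$
By Proposition 4, the infimum of the right side is $\mathsf C$. ∎

## 6. The lower bound in Theorem 1

As in Pinsker's method, we use a nearly Gaussian random perturbation that lies in the class with high probability. We localise it in small cubes, so that it defines a density for every $\beta>0$.

Fix $\eta\in(0,1)$ and a step pair $(P,v)$, vanishing for $z>q$. Keep the scales (10). Constants may depend on all the fixed objects.

### A local orthonormal system

Take a real $\chi\in C_c^\infty((0,1+\eta)^p)$ with $\sum_{j\in\mathbb Z^p}\chi(\cdot+j)^2=1$. By periodisation, the functions
$$\psi_\ell(\theta)=\chi(\theta)\big(\cos(2\pi\ell\cdot\theta)+\sin(2\pi\ell\cdot\theta)\big),\qquad\ell\in\mathbb Z^p,$$
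are orthonormal. For every $\delta>0$,
$$|\omega|^\beta\le(1+\delta)|2\pi\ell|^\beta+C_\delta\min_\pm|\omega\pm2\pi\ell|^\beta .$$
Since $|\mathcal F\psi_\ell|\le\sum_\pm|\mathcal F\chi(\cdot\pm2\pi\ell)|$, it follows that $[\psi_\ell]_\beta\le(1+\delta)|2\pi\ell|^\beta+2C_\delta[\chi]_\beta$.

For $A>0$ put $z_\ell=V_p|\ell|^p/A$ and $\Lambda=\{\ell:0<z_\ell\le q\}$. Write $P_\ell,v_\ell$ for $P_{z_\ell},v_{z_\ell}$, and $\tau_\ell=P_\ell(0)=v_\ell(0)$. For each bounded interval $I\subset(0,\infty)$, lattice point counting gives $A^{-1}\#\{\ell:z_\ell\in I\}\to|I|$ as $A\to\infty$. Also $(c_p/A)^{2b}|2\pi\ell|^{2\beta}=z_\ell^{2b}$. We can therefore fix $A$ so large that
$$\frac1A\sum_\Lambda\frac{\tau_\ell^2}{1+\|v_\ell\|^2}\ge(1-\eta)\mathcal B(P,v),\tag{14}$$
$$\frac1A\sum_\Lambda\big(v_\ell(t)-P_\ell(t)\big)^2\le(1+\eta)|t|^{2\alpha}\quad\text{for all }t,\tag{15}$$
$$\frac1A\sum_\Lambda\tau_\ell^2\,(c_p/A)^{2b}\,[\psi_\ell]_\beta^2\le1+\eta.\tag{16}$$

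### The models

Choose a density $g^\circ\in C_c^\infty$ that equals its maximum $c$ on a neighbourhood of a closed cube $\mathcal Q$, with $c|\mathcal Q|\ge1-\eta$. After a dilation we may assume that $c\le M/2$ and $[g^\circ]_\beta\le\eta^2Q/4$. Let $\zeta\in C_c^\infty$ have integral one and support in $\{g^\circ=c\}\setminus\mathcal Q$.

Put $\sigma=(A/T)^{1/p}$. Pack into $\mathcal Q$ disjoint cubes $\theta_i+(0,(1+\eta)\sigma)^p$, $i\le n$, with $n\sigma^p\to|\mathcal Q|(1+\eta)^{-p}$. The functions
$$\psi_{i\ell}=\sigma^{-p/2}\psi_\ell\big((\cdot-\theta_i)/\sigma\big),\qquad i\le n,\ \ell\in\Lambda,$$
are orthonormal and orthogonal to $\zeta$. Their integrals $\mu_\ell$ are $O(\sigma^{p/2})$.

Set $a^2=(1-\eta)c\varepsilon^2/T$. Then $a^2nA=(1-\eta)\varepsilon^2cn\sigma^p$, so
$$\big((1-\eta)^2(1+\eta)^{-p}+o(1)\big)\varepsilon^2\le a^2nA\le(1-\eta)\varepsilon^2.\tag{17}$$

Let the $\xi_{i\ell}$ be i.i.d. with a symmetric smooth density, supported on a compact interval, of variance one and Fisher information at most $1+\eta$. Such a density is obtained by multiplying a Gaussian density by the square of a wide smooth cutoff, then normalising and rescaling. Put $\bar v_\ell=\mathbb Ev_\ell(S/\rho)$, which tends to zero. Let $S$ have density $\bar f$, and define
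$$g_s^\xi=g^\circ+a\sum_{i,\ell}\xi_{i\ell}\big(v_\ell(s/\rho)-\bar v_\ell\big)(\psi_{i\ell}-\mu_\ell\zeta).\tag{18}$$

The perturbation has integral zero and is supported in the compact set $\{g^\circ=c\}$. It is bounded, uniformly in $s$ and $\xi$, by
$$O(a\sigma^{-p/2}+an\sigma^{p/2})=O(\varepsilon).$$
So for large $N$, every $g^\xi_s$ is a density bounded by $M$. The centring by $\bar v_\ell$ makes the marginal density of $\Theta$ exactly $g^\circ$. Hence $\bar f$ and the prior carry no information about $\xi$.

### The model lies in $\mathcal G$ with probability tending to one

*Hölder condition.* Define $\Pi(s)$ by replacing $v_\ell(s/\rho)$ with $P_\ell(s/\rho)$ in (18). Put $d_\ell=(v_\ell-P_\ell)(s/\rho)$. Orthogonality and Cauchy–Schwarz give
$$\|g_s^\xi-\Pi(s)\|^2\le a^2\Big(\sum_\ell d_\ell^2\Big)\Big\{\max_\ell\sum_i\xi_{i\ell}^2+\|\zeta\|^2\sum_\ell\mu_\ell^2\Big(\sum_i\xi_{i\ell}\Big)^2\Big\}.$$
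The expression in braces does not depend on $s$. Its first term is $n(1+o_P(1))$, and its second has mean $O(n\sigma^p)=O(1)$. By (10), (15) and (17), simultaneously for all $s$,
$$\|g_s^\xi-\Pi(s)\|^2\le\big(1-\eta^2+o_P(1)\big)L^2|s|^{2\alpha}.$$

*Sobolev condition.* Put $\tau'_\ell=\tau_\ell-\bar v_\ell$ and $u_\xi=a\sum\xi_{i\ell}\tau'_\ell\psi_{i\ell}$. Then $g_0^\xi=g^\circ+u_\xi-(\int u_\xi)\zeta$, and the last term has seminorm $O(\varepsilon)$. Since $\sigma^{-2\beta}=(c_p/A)^{2b}Q^2/\varepsilon^2$, (16) and (17) give
$$\mathbb E[u_\xi]_\beta^2=a^2n\sigma^{-2\beta}\sum_\ell(\tau'_\ell)^2[\psi_\ell]^2_\beta\le(1-\eta^2)Q^2+o(1).$$

Write $[u_\xi]^2_\beta=\xi^\top G\xi$. The matrix $G$ is positive semidefinite, and we have just bounded its trace. To bound its operator norm, take an integer $r\ge\beta$ and $u=\sum y_{i\ell}\psi_{i\ell}$. Disjointness of the cubes gives $[u]_r\le C\sigma^{-r}|y|$. By Hölder's inequality,
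$$[u]_\beta\le\|u\|^{1-\beta/r}[u]_r^{\beta/r}\le C\sigma^{-\beta}|y|.$$
Thus $\|G\|_{\rm op}=O(a^2\sigma^{-2\beta})=O(1/T)$, and
$$\operatorname{Var}(\xi^\top G\xi)\le C\operatorname{tr}(G^2)\le C\|G\|_{\rm op}\operatorname{tr}G\to0 .$$
Consequently
$$[g_0^\xi]_\beta\le\big(\eta^2/4+\sqrt{1-\eta^2}\big)Q+o_P(1),$$
and the factor in front of $Q$ is less than one. This proves that $\mathbb P(g^\xi\in\mathcal G)\to1$.

### The Bayes risk

We use the van Trees inequality [7]. Suppose a scalar parameter has a smooth compactly supported prior with Fisher information $I_0$, and the model is regular with Fisher information at most $I$. Then every estimator has Bayes squared error at least $1/(I_0+I)$.

The model (18) is regular, because it is affine in $\xi$ and bounded below by $c-O(\varepsilon)$ on the support of the perturbation. By the Lebesgue point assumption,
$$\mathbb Ev_\ell(S/\rho)^2=\rho^m\big(f_0\|v_\ell\|^2+o(1)\big).$$
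By (10), the information about $\xi_{i\ell}$ in the whole sample is therefore at most
$$\frac{Na^2\,\mathbb Ev_\ell(S/\rho)^2\,(1+\mu_\ell^2\|\zeta\|^2)}{c-O(\varepsilon)}\le\|v_\ell\|^2+o(1),$$
uniformly in $\xi$.

We have $\langle g_0^\xi-g^\circ,\psi_{i\ell}\rangle=a\tau'_\ell\xi_{i\ell}$. Apply Bessel's inequality, and then the van Trees inequality to each coordinate given the others. With (14) and (17), every estimator has Bayes risk at least
$$a^2n\Big(\sum_\ell\frac{\tau_\ell^2}{1+\eta+\|v_\ell\|^2}+o(1)\Big)\ge\varepsilon^2\Big(\frac{(1-\eta)^3}{(1+\eta)^{p+1}}\,\mathcal B(P,v)+o(1)\Big).\tag{19}$$

Given an estimator $\hat g$, project it onto the set of all $g_0^\xi$ with $\xi$ in the support of its law. This set is compact and convex, and has diameter $O(\varepsilon)$. The projection does not increase the loss under any $g^\xi$, and makes it $O(\varepsilon^2)$ surely. So the projected estimator has Bayes risk at most
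$$\sup_{\mathcal G}\mathbb E\|\hat g-g_0\|^2+O(\varepsilon^2)\,\mathbb P(g^\xi\notin\mathcal G).$$
Compare this with (19). Let $N\to\infty$, then $\eta\to0$, and take the supremum over step pairs. Proposition 4 gives
$$\liminf_N\varepsilon^{-2}\inf_{\hat g}\sup_{\mathcal G}\mathbb E\|\hat g-g_0\|^2\ge\mathsf C .$$
Together with Section 5, this proves Theorem 1. ∎

## 7. Proof of Corollary 3

By Taylor's formula and Minkowski's inequality, $f(\cdot,s)$ differs from its second-order Taylor polynomial in $s$ by $O(|s|^3)$ in $L^2$. Since $f(\cdot,s)\in L^2$ for almost every small $s$, the coefficients of this polynomial lie in $L^2$. In particular $g_0\in L^2$. Its third derivatives are in $L^2$ too, so $[g_0]_3<\infty$.

If $f$ is bounded, multiplying by the Taylor expansion of $1/\bar f$ shows that $g\in\mathcal H(3,L)$ for some $L$ and $M$, after shrinking $r_0$. Theorem 1 with $\alpha=\beta=3$ gives (c).

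For (a), let $\bar g_r$ be the density of $\Theta$ given $|S|\le r$. Averaging the Taylor expansions over $B_r$ gives
$$\bar g_r=g_0+r^2\Psi_2+o(r^2)\quad\text{in }L^2.$$
By Plancherel's theorem and dominated convergence, $K_h*g_0=g_0+h^2\Psi_1+o(h^2)$ and $K_h*\Psi_2\to\Psi_2$ in $L^2$. Hence
$$K_h*\bar g_r-g_0=h^2\Psi_1+r^2\Psi_2+o(h^2+r^2).$$

Given $R$, the unordered accepted parameters are i.i.d. with density $\bar g_R$ [2, Proposition 2.1]. The conditional risk of (1) is therefore
$$\|K_h*\bar g_R-g_0\|^2+\frac{\|K\|^2}{kh^p}-\frac{\|K_h*\bar g_R\|^2}{k}.$$
On $\Omega_\eta$ we have $R^2=(k/(Nf_0V_m))^{2/m}(1+O(\eta))$, and the last term is $O(1/k)$. Off $\Omega_\eta$ the loss is $O(h^{-p})$, and by Lemma 5 this event has probability exponentially small in $k$. Letting $N\to\infty$ and then $\eta\to0$ proves (a).

For (b), fix $x,y>0$. Since $N'\sim N$, the candidate family contains a sequence as in (a). The remainder in Theorem 2 is
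$$N^{-3/(m+6)}\log^3N=o\big(N^{-2/(m+p+4)}\big).$$
So the upper limit in (b) is at most $F(x,y)$, for every $x,y>0$. ∎
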